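\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\dG}{\mathcal{G}}

\begin{document}
\title{Counting triangles in regular graphs of odd order:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t(n,k)$ be the least number of triangles in a $k$-regular graph on $n$ vertices.
Cambie, de Joannis de Verclos, and Kang conjectured that $t(n,k)=\frac k4(3k-n-1)$ whenever $n$ is odd, $k$ is even and $\frac{2n}{5}<k<\frac n2$, and they predicted the extremal graphs.
Extending work of Lo, He, Hou, Ma, and Xie proved this for $n\ge 10^9$ by a stability analysis.
We give a short, self-contained proof that works for every $n$, and so settle the conjecture in full.
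It rests on one inequality between the number of triangles and the number of edges missed by a maximum cut.
\end{abstract}

\section{Introduction}
Write $t(n,k)$ for the smallest number of triangles that a $k$-regular graph on $n$ vertices can have.
If $n$ is even and $k\le \frac n2$, regular bipartite graphs show that $t(n,k)=0$.
If $n$ is odd, then $k$ must be even, and for $k>0$ no such graph is bipartite.
The Andr\'asfai--Erd\H{o}s--S\'os Theorem \cite{AES} therefore forces a triangle as soon as $k>\frac{2n}{5}$, and one may ask how many triangles are forced when $\frac{2n}5<k<\frac n2$.

Lo \cite{Lo09} showed that the answer is $\frac k4(3k-n-1)$ if $n\ge 10^7$ and $k>\frac{2n}{5}+\frac{12\sqrt n}{5}$, and that all extremal graphs then lie in the family $\dG(n,k)$ of Definition~\ref{dfn:family}.
Cambie, de Joannis de Verclos, and Kang \cite{CdVK} later obtained the bound $t(n,k)\ge \frac{n^2}{300}$ for odd $n$ and $k>\frac{2n}5$, and proposed that neither of Lo's restrictions is needed.

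\begin{conjecture}[Cambie, de Joannis de Verclos, and Kang \cite{CdVK}]\label{conj}
If $n$ is odd, $k$ is even and $\frac{2n}{5}<k<\frac n2$, then $t(n,k)=\frac k4(3k-n-1)$, and every extremal graph lies in $\dG(n,k)$.
\end{conjecture}

The strongest earlier result removes the restriction on $k$.

\begin{thm}[He, Hou, Ma, and Xie \cite{HHMX}]\label{thm:HHMX}
Conjecture~\ref{conj} holds for $n\ge 10^9$.
\end{thm}

The proof in \cite{HHMX} first shows that an extremal graph is within $O(k^{3/2})$ edges of being bipartite, which requires a long case analysis of graphs close to a blow-up of $C_5$.
It then follows Lo in reducing this distance further and applying his lemma on sums of squared degrees.
We give a much shorter proof of Theorem~\ref{thm:HHMX} that needs none of these steps and no assumption on the size of $n$.

\begin{thm}\label{thm:main}
Let $n$ be odd and $k$ be even with $\frac{2n}{5}<k<\frac n2$. Then $t(n,k)=\frac k4(3k-n-1)$, and the extremal graphs are exactly the members of $\dG(n,k)$.
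\end{thm}

As in \cite{Lo09,HHMX}, we take a maximum cut and use inclusion--exclusion to count the triangles on edges inside its parts.
The new ingredient is Theorem~\ref{thm:cut}, which turns this count into a sharp bound that remains useful far from bipartite graphs.
It can then be combined with the simple cut formed by a neighborhood and its complement.
That cut goes back to Erd\H{o}s, Faudree, Pach, and Spencer \cite{EFPS}, and the version for graphs with few triangles appears in Conlon, Fox, and Sudakov \cite[Lemma~2.1]{CFS}.
Chen, Gong, Lu, Tu, and Yuan \cite[Section~5]{CGLTY} recently used such a cut, together with an estimate like \eqref{eq:nbr} below, to prove a linear lower bound on $t(2k+3,k)$ for even $k\ge 16$.

The following consequence was obtained in \cite{HHMX} for $n\ge 10^9$.

\begin{corollary}\label{cor}
Let $n$ be odd and $k$ be even with $\frac{2n}{5}<k<n$. Then $t(n,k)\ge \frac{(n+1)^2}{50}$, with equality exactly when $5k=2(n+1)$.
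\end{corollary}

Section~2 fixes notation and describes $\dG(n,k)$.
In Section~3 we state the key inequality and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor} from it.
The inequality is proved in Section~4, and Section~5 contains some remarks.

\section{Preliminaries}
All graphs are finite and simple.
In a graph $G$, the neighborhood of a vertex $v$ is $N(v)$.
For disjoint $X,Y\subseteq V(G)$, we put $d_X(v)=|N(v)\cap X|$, and we let $e(X)$ and $e(X,Y)$ count the edges inside $X$ and between $X$ and $Y$, respectively.
The number of triangles of $G$ is $T(G)$, and $T_G(v)$ of them contain $v$.
Thus $T_G(v)=e(N(v))$.
A \emph{$j$-factor} is a $j$-regular spanning subgraph.

Let $n$ be odd and $k$ be even with $\frac{2n}{5}<k<\frac n2$.

\begin{dfn}\label{dfn:family}
Start with a complete bipartite graph whose parts $X_0,Y_0$ both have $\frac{n-1}{2}$ vertices, and choose $A\subseteq X_0$ and $B\subseteq Y_0$ with $|A|=|B|=\frac k2$.
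Delete an $\frac{n-2k+1}{2}$-factor of the subgraph between $A$ and $B$, and an $\frac{n-2k-1}{2}$-factor of the subgraph between $X_0\setminus A$ and $Y_0\setminus B$.
Then add a vertex $v$ with neighborhood $A\cup B$.
The graphs that arise in this way form the family $\dG(n,k)$.
\end{dfn}

The family is nonempty, because $K_{a,a}$ has a $j$-factor whenever $0\le j\le a$, and $2k+1\le n\le 3k-1$.
Each member is $k$-regular.
Its triangles correspond to the edges remaining between $A$ and $B$, so there are $\frac k2\left(\frac k2-\frac{n-2k+1}{2}\right)=\frac k4(3k-n-1)$ of them.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}
Our key inequality involves no assumption on parity.

\begin{thm}\label{thm:cut}
Let $G$ be a $k$-regular graph on $n$ vertices, where $k\ge1$.
Let $V(G)=X\cup Y$ be a partition with $|X|,|Y|\ge k$ in which every vertex has at most $\frac k2$ neighbors in its own part.
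If $e(X)+e(Y)=\frac k2\mu$, then
\[
T(G)\ge \frac k4\,\mu\,(3k-n-\mu).
\]
\end{thm}

This bound is concave in $\mu$, and it equals $\frac k4(3k-n-1)$ at both $\mu=1$ and $\mu=3k-n-1$.
We will see that a maximum cut of an extremal graph has $1\le\mu<3k-n-1$, which leaves only $\mu=1$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:cut})}]
Put $q=3k-n-1$.
Since $5k-2n$ is positive and even, it is at least $2$.
Together with $2k<n$, this gives
\begin{equation}\label{eq:q}
\frac k2\le q<k.
\end{equation}
Let $G$ be a $k$-regular graph on $n$ vertices with $T(G)\le \frac{kq}{4}$.
By Section~2, it suffices to show that $G\in\dG(n,k)$.

Choose a partition $V(G)=X\cup Y$ maximizing $e(X,Y)$, and write $e(X)+e(Y)=\frac k2\mu$.
Every vertex has at most $\frac k2$ neighbors in its own part, since otherwise moving it would enlarge the cut.
As $n$ is odd, we may assume $|X|>|Y|$.
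Summing degrees in each part gives
\begin{equation}\label{eq:parity}
e(X)-e(Y)=\frac k2\big(|X|-|Y|\big)\ge \frac k2,
\end{equation}
so $\mu\ge 1$.

By averaging, some vertex $w$ satisfies $2T_G(w)\le \frac{6T(G)}{n}\le\frac{3kq}{2n}<q$.
Exactly $k^2-2T_G(w)$ edges join $N(w)$ to its complement, and hence
\[
e(X,Y)>k^2-q.
\]
This has two consequences, both using \eqref{eq:q}.
First, $k|Y|\ge e(X,Y)>k^2-k$, so $|X|>|Y|\ge k$.
Second, as $G$ has $\frac{kn}2$ edges and $n-2k=k-q-1$,
\[
\mu=n-\frac{2e(X,Y)}{k}<k-q-1+\frac{2q}{k}=q-(2q-k)\Big(1-\frac1k\Big)\le q.
\]
Now Theorem~\ref{thm:cut} yields
\[
\frac{kq}{4}\ge T(G)\ge \frac k4\,\mu(q+1-\mu)=\frac{kq}{4}+\frac k4(\mu-1)(q-\mu).
\]
Since $1\le\mu<q$, we conclude that $\mu=1$ and $T(G)=\frac{kq}{4}$.

It remains to identify $G$.
By \eqref{eq:parity}, we have $e(X)=\frac k2$, $e(Y)=0$ and $|Y|=\frac{n-1}{2}$.
An edge $xx'$ of $G[X]$ meets $d_X(x)+d_X(x')-1\le\frac k2$ edges of $G[X]$, counting itself.
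So the number of common neighbors of $x$ and $x'$ in $Y$ is at least
\[
d_Y(x)+d_Y(x')-|Y|\ge 2k-\Big(\frac k2+1\Big)-\frac{n-1}{2}=\frac q2.
\]
Over the $\frac k2$ edges of $G[X]$, this already accounts for all $\frac{kq}{4}$ triangles of $G$.
Therefore $G[X]$ has no triangle, any two of its edges meet, and $Y\subseteq N(x)\cup N(x')$ for each of its edges $xx'$.
In particular, the edges of $G[X]$ form a star.
Let $v$ be its center, and put $A=N(v)\cap X$ and $B=N(v)\cap Y$.
Then $|A|=|B|=\frac k2$, and every vertex of $A$ is adjacent to all of $Y\setminus B$.

The graph $G-v$ is bipartite, with parts $X\setminus\{v\}$ and $Y$ of size $\frac{n-1}{2}$.
Let $M$ be the graph of non-edges between these parts.
Its degrees are $\frac{n-2k+1}{2}$ on $A\cup B$ and $\frac{n-2k-1}{2}$ elsewhere.
All edges of $M$ at $A$ end in $B$.
Since $A$ and $B$ have the same degree sum in $M$, all edges of $M$ at $B$ end in $A$.
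Thus $M$ consists of two factors as in Definition~\ref{dfn:family}, and $G\in\dG(n,k)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
We have $k\ge\frac{2(n+1)}{5}$, as $5k-2n\ge2$.
If $k<\frac n2$, then Theorem~\ref{thm:main} gives $t(n,k)\ge \frac{n+1}{10}\cdot\frac{n+1}{5}$, with equality exactly when $5k=2(n+1)$.
If $k>\frac n2$, then every edge lies in a triangle, so $t(n,k)\ge\frac{kn}{6}\ge\frac{n(n+1)}{12}>\frac{(n+1)^2}{50}$.
In this case $5k\ge\frac52(n+1)>2(n+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cut}}
Let $G$, $X$, $Y$ and $\mu$ be as in Theorem~\ref{thm:cut}.
We count the triangles with at least two vertices in $X$; the part $Y$ is handled in the same way.
Put $F=G[X]$ and $m=e(X)$, and abbreviate $d_X$ to $d$.
Sums over $uv$ run over the edges of $F$, and sums over $uvw$ run over its triangles.

For an edge $uv$ of $F$, let $z(uv)$ be the number of vertices of $Y$ adjacent to neither $u$ nor $v$.
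Then
\begin{equation}\label{eq:common}
|N(u)\cap N(v)\cap Y|=2k-|Y|-d(u)-d(v)+z(uv).
\end{equation}
Write $Z=\sum_{uv}z(uv)$.
We need an upper bound on $\sum_{uv}(d(u)+d(v))$, and we obtain it from one on $\sum_{uv}d(u)d(v)$.
For triangle-free $F$, the latter sum is known to be at most $m^2$ (see Zhou \cite{Zhou}).
The next proposition shows that the error caused by triangles of $F$ is paid for by $T(F)+Z$, a quantity that we gain back in the final count.

\begin{prop}\label{prop}
$\displaystyle 2\sum_{uv}d(u)d(v)\le 2m^2+k\big(T(F)+Z\big)$.
\end{prop}

\begin{proof}
Fix $u\in X$.
Summing $d(v)$ over the neighbors $v$ of $u$ in $F$ counts twice each of the $T_F(u)$ edges between these neighbors, and counts every other edge of $F$ at most once.
Hence
\begin{equation}\label{eq:nbr}
\sum_{v\in N(u)\cap X}d(v)\le m+T_F(u).
\end{equation}
Multiplying by $d(u)$ and summing over $u\in X$, we get
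\begin{equation}\label{eq:products}
2\sum_{uv}d(u)d(v)\le 2m^2+\sum_{uvw}\big(d(u)+d(v)+d(w)\big).
\end{equation}

Now let $uvw$ be a triangle of $F$.
For $x\in\{u,v,w\}$, the set $Y\setminus N(x)$ has size $|Y|-k+d(x)\ge d(x)$.
The union of these three sets has size at most $|Y|$, so inclusion--exclusion gives
\[
3(|Y|-k)+d(u)+d(v)+d(w)-z(uv)-z(vw)-z(uw)\le |Y|.
\]
Since $|Y|\ge k$, it follows that
\[
d(u)+d(v)+d(w)\le k+z(uv)+z(vw)+z(uw).
\]
Each edge lies in at most $k$ triangles.
So the last sum in \eqref{eq:products} is at most $kT(F)+kZ$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cut}}]
For every edge $uv$ of $F$ we have $\left(\frac k2-d(u)\right)\left(\frac k2-d(v)\right)\ge0$, that is, $d(u)+d(v)\le\frac k2+\frac2k\,d(u)d(v)$.
Summing and applying Proposition~\ref{prop}, we obtain
\[
\sum_{uv}\big(d(u)+d(v)\big)\le \frac{km}{2}+\frac{2m^2}{k}+T(F)+Z.
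\]
By \eqref{eq:common}, the number of triangles of $G$ with at least two vertices in $X$ is therefore
\[
T(F)+m(2k-|Y|)-\sum_{uv}\big(d(u)+d(v)\big)+Z\ \ge\ m\Big(\frac{3k}{2}-|Y|-\frac{2m}{k}\Big).
\]
Regularity gives $k|Y|+2m=e(X,Y)+2e(Y)+2e(X)=\frac k2(n+\mu)$, so the right-hand side equals $\frac12e(X)(3k-n-\mu)$.
By symmetry, at least $\frac12e(Y)(3k-n-\mu)$ triangles have two or more vertices in $Y$.
No triangle is of both kinds, and adding the two bounds completes the proof.
\end{proof}

\section{Concluding remarks}
The following example shows why the graphs close to a blow-up of $C_5$, which occupy most of \cite{HHMX}, need no separate treatment here.
Let $r\ge2$ be even, and blow up $C_5$ into consecutive parts $V_1,\dots,V_5$ of sizes $r,r,r,r,r-1$.
Add a perfect matching between $V_1$ and $V_4$.
The resulting graph has $n=5r-1$ vertices, degree $k=2r$ and $r(r-1)$ triangles.
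The partition with $Y=V_2\cup V_4$ has $\mu=r-1=3k-n-2$ and attains equality in Theorem~\ref{thm:cut}.
The graphs in $\dG(n,k)$ attain equality with $\mu=1$, so the same inequality is sharp near both ends of the range of $\mu$ that we use.

He, Hou, Ma, and Xie \cite{HHMX} also ask for the minimum number of copies of $C_{2\ell-1}$ in a $k$-regular graph of odd order $n$ when $\frac{2n}{2\ell+1}<k<\frac n2$.
Our argument does not address $\ell\ge3$, and it would be interesting to find an analogue of Theorem~\ref{thm:cut} for longer odd cycles.

\end{document}
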